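\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Op}{Op}
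\DeclareMathOperator{\dv}{div}

\title{Nonlocal problems with local boundary conditions:\\ regularity of all orders and convergence to\\ nonlinear elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonlocal equations and systems whose horizon $\delta\eta(x)$ vanishes on the boundary, so that classical boundary conditions can be imposed. For linear systems with integrable kernels we prove two-sided Calder\'on--Zygmund and Schauder estimates of every order, up to the boundary and uniformly in $\delta$. We apply them to nonlinear bond-based peridynamics at finite strain. Every smooth stable motion of the limiting nonlinear elastic body, under displacement or traction boundary conditions, is approximated on its whole time interval by nonlocal motions with the same loads. The error is $O(\delta^2)$ in every $C^m$ norm up to the boundary. Stable nondegenerate equilibria have a complete expansion in powers of $\delta^2$, with no boundary layer.
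\end{abstract}

\section{Introduction}

Nonlocal models of diffusion and of elastic solids replace a differential operator on a bounded domain $\Om\subset\R^d$ by an integral operator. The linear prototype is
\begin{equation}\label{eq:proto}
\cL u(x)=\int_\Om\big(\gamma(x,y)+\gamma(y,x)\big)(u(x)-u(y))\,dy,
\end{equation}
and the principal nonlinear example is bond-based peridynamics \cite{Silling,Du}. The range of interaction, called the horizon, is proportional to a small parameter $\delta$, and the classical equations should return as $\delta\to0$. For a constant horizon this is delicate near $\p\Om$. Data must be given on a collar, solutions may jump, and points close to a free surface lack some of their bonds. Heterogeneous localization \cite{TianDu,TTD} addresses these defects by letting the horizon shrink to zero at $\p\Om$; see also \cite{SLS}.

Scott and Du \cite{SD1,SD2} developed the variational theory of such models. They obtained well-posedness, a Green's identity with a classical boundary term, and, for the linear scalar equation, a $W^{1,2}$ bound that is uniform in $\delta$. They left open regularity beyond $W^{1,2}$ and rates of convergence. Behind these lies a larger question. Does a nonlocal model with local boundary conditions reproduce the classical solution and its derivatives up to the boundary, even when the model is nonlinear and time dependent? We show that it does, for smooth domains and integrable kernels. Theorem~\ref{thm:linear} gives the linear regularity theory, Theorem~\ref{thm:static} treats nonlinear equilibria, and Theorem~\ref{thm:dyn}, the main result, treats nonlinear motions.

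\subsection{Nonlocal function spaces}
Throughout, $\Om$ is a bounded $C^\infty$ domain with outward normal $\nu$. Its boundary is the disjoint union of two closed sets $\Gamma_D$ and $\Gamma_N$, either of which may be empty. The horizon is $h=\delta\eta$, where
\begin{equation}\tag{$\mathrm A_\eta$}
\eta\in C^\infty(\Ob),\qquad \eta>0\text{ in }\Om,\qquad \eta=0\text{ on }\p\Om .
\end{equation}
The order of vanishing is arbitrary. Let $B$ be the unit ball of $\R^d$ and $\hat z=z/|z|$. For $u:\Om\to\R^n$ and $z\in B$ put
\[
D_zu(x)=\frac{u(x+h(x)z)-u(x)}{h(x)},\qquad S_zu=\frac{D_zu}{|z|}.
\]
The letter $E$ stands for $L^p(\Om)$ with $1<p<\infty$, or for $C^{0,\vartheta}(\Ob)$ with $0<\vartheta<1$. Accordingly $E^k$ is $W^{k,p}(\Om)$ or $C^{k,\vartheta}(\Ob)$. The nonlocal space $\fW^k$ is defined by the norm
\[
\|u\|_{\fW^k}=\|u\|_{E^k}+\sup_{z\in B}\|D_zu\|_{E^k}.
\]
For $E=L^2$, $\fW^0$ is the energy space of \cite{SD1,SD2} for integrable kernels. Its elements have traces (Lemma~\ref{lem:spaces}), and a subscript $D$ indicates zero trace on $\Gamma_D$. Finally, $\cG^m$ is the space of boundary data that are traces of $E^m$ functions on $\Gamma_D$ and of $E^{m-1}$ functions on $\Gamma_N$.

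\subsection{The nonlocal operator}
We consider the energy and the limiting stored energy density
\[
\mathcal E_\delta(u)=\int_\Om\int_B|z|^2\,\Phi(x,z,S_zu(x))\,dz\,dx,\qquad W(x,F)=\int_B|z|^2\,\Phi(x,z,F\hat z)\,dz .
\]
The bond potential $\Phi(x,z,\xi)$ is measurable in $z$, smooth in $(x,\xi)$, zero for $z\notin B$, and satisfies
\begin{equation}\label{A:Phi}\tag{$\mathrm A_\Phi$}
\Phi(x,-z,-\xi)=\Phi(x,z,\xi),\qquad \int_B\|\Phi(\cdot,z,\cdot)\|_{j}\,dz<\infty\quad\text{for all }j .
\end{equation}
Here $\|\cdot\|_j$ is the $C^j$ norm on $\Ob\times\{|\xi|\le j\}$. No convexity is assumed. The first variation of $\mathcal E_\delta$ is the integral operator
\[
\cN_\delta u(x)=\int_\Om\big(\mathbf b(y,x)-\mathbf b(x,y)\big)\,dy,\qquad
\mathbf b(x,y)=\frac{|z|\,\Phi_\xi(x,z,S_zu(x))}{h(x)^{d+1}}\bigg|_{z=(y-x)/h(x)} .
\]
Section~\ref{sec:prelim} gives a stress $\sigma_\delta[u]$ with $\cN_\delta u=-\dv\sigma_\delta[u]$. For $u\in C^1(\Ob)$ its normal component on $\p\Om$ is the local expression
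\[
\sigma_\delta[u]\nu=\int_B\int_0^1\frac{z\cdot\nu}{1+s\delta\nabla\eta\cdot z}\,|z|\,\Phi_\xi(x,z,\nabla u\,\hat z)\,ds\,dz .
\]
This is the boundary flux of \cite[Theorem 1.1]{SD2}. It equals the classical traction $W_F(x,\nabla u)\nu$ when $\nabla\eta=0$ on $\p\Om$. For $\delta=0$ we set $\sigma_0[u]=W_F(x,\nabla u)$ and $\cN_0u=-\dv\sigma_0[u]$.

\subsection{Nonlocal boundary-value problems}
The static problem is
\begin{equation}\label{P}\tag{$\mathrm P_\delta$}
\cN_\delta u+\cM u=f\ \text{ in }\Om,\qquad u=g\ \text{ on }\Gamma_D,\qquad \sigma_\delta[u]\nu+bu=g\ \text{ on }\Gamma_N .
\end{equation}
Here $b$ is a smooth symmetric matrix. The operator $\cM$ is multiplication by a smooth symmetric matrix, plus a symmetric finite-rank operator with smooth kernel; the latter allows one to normalize pure Neumann problems. A weak solution has trace $g$ on $\Gamma_D$ and satisfies
\[
\int_\Om\int_B|z|\Phi_\xi(x,z,S_zu)\cdot D_zv\,dz\,dx+\int_\Om(\cM u-f)\cdot v+\int_{\Gamma_N}(bu-g)\cdot v=0
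\]
for all $v\in C^1(\Ob)$ that vanish on $\Gamma_D$.

The linear case is $\Phi=\frac12\K(x,z)\xi\cdot\xi$, with $\K$ a symmetric matrix. Then \eqref{A:Phi} says that $\K$ is even in $z$ and that $\int_B\|\K(\cdot,z)\|_{C^j}dz<\infty$ for all $j$. We write $\cL_\delta$ for $\cN_\delta$; it is \eqref{eq:proto} with $\gamma(x,y)=h(x)^{-d-2}\K(x,(y-x)/h(x))$. With $\A F=\int_B\K Fz\otimes z\,dz$, put
\begin{gather*}
\cB_\delta(u,v)=\int_\Om\int_B\K D_zu\cdot D_zv\,dz\,dx,\qquad \cB_0(u,v)=\int_\Om\A\nabla u:\nabla v,\\
\cA_\delta(u,v)=\cB_\delta(u,v)+\int_\Om\cM u\cdot v+\int_{\Gamma_N}bu\cdot v\qquad(\delta\ge0).
\end{gather*}
We call $\K$ \emph{stable} if there are $c,\lambda>0$ such that
\begin{equation}\label{A:S}\tag{$\mathrm A_S$}
\begin{aligned}
&2\int_B\K(x,z)\big(1-\cos(z\cdot\theta)\big)\,dz\ge c\min\{|\theta|^2,1\}I&&(x\in\Ob,\ \theta\in\R^d),\\
&\cB_0(v,v)+\lambda\|v\|_{L^2}^2\ge c\|v\|_{H^1}^2&&(v\in H^1_D).
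\end{aligned}
\end{equation}
The first line says that plane waves in the bulk have real, nonzero frequencies. The second is G{\aa}rding's inequality for the local problem. Both persist under small perturbations of $\K$ in $L^1(B;L^\infty)$. For static problems we also need nondegeneracy:
\begin{equation}\label{A:N}\tag{$\mathrm A_N$}
\text{the form $\cA_0$ has trivial kernel on $H^1_D$.}
\end{equation}

\begin{theorem}[Uniform regularity]\label{thm:linear}
In the linear case assume \eqref{A:Phi}, \eqref{A:S} and \eqref{A:N}. Fix $E$ and $m\ge2$. There are $\delta_0,C>0$ such that the following hold for $0<\delta\le\delta_0$, $f\in E^{m-2}$ and $g\in\cG^m$.
\begin{enumerate}
\item[(a)] Problem \eqref{P} has a unique weak solution $u_\delta\in\fW^0$. It has the form $u_\delta=w+h^2r$, with
\[
\|w\|_{E^m}+\|r\|_{E^{m-2}}\le C\big(\|f\|_{E^{m-2}}+\|g\|_{\cG^m}\big).
\]
\item[(b)] One has $u_\delta\in E^m$ if and only if $h^2f\in E^m$, and then
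\[
C^{-1}\|u_\delta\|_{E^m}\le\|f\|_{E^{m-2}}+\|h^2f\|_{E^m}+\|g\|_{\cG^m}\le C\|u_\delta\|_{E^m}.
\]
\item[(c)] If the solution $u_0$ of $(\mathrm P_0)$ lies in $E^{m+2}$, then $\|u_\delta-u_0\|_{E^m}\le C\delta^2\|u_0\|_{E^{m+2}}$.
\end{enumerate}
\end{theorem}

For a general potential and $u_0\in C^\infty(\Ob)$, the linearized kernel is
\begin{equation}\label{eq:K0}
\K_0(x,z)=\Phi_{\xi\xi}(x,z,\nabla u_0(x)\hat z).
\end{equation}

\begin{theorem}[Equilibria]\label{thm:static}
Assume \eqref{A:Phi}. Let $u_0\in C^\infty(\Ob)$ solve $(\mathrm P_0)$, and suppose that $\K_0$ satisfies \eqref{A:S} and \eqref{A:N}. There is $\eps>0$ such that, for small $\delta$, \eqref{P} has exactly one weak solution with $\|u_\delta-u_0\|_{W^{1,\infty}}\le\eps$. There are $u_1,u_2,\ldots\in C^\infty(\Ob)$ such that for all $m,J\ge1$ and $\delta\le\delta_0(m,J)$,
\[
\Big\|u_\delta-\sum_{j=0}^{J-1}\delta^{2j}u_j\Big\|_{C^m(\Ob)}\le C_{m,J}\,\delta^{2J}.
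\]
If $\cA_0$ is positive definite on $H^1_D$, then $u_\delta$ is the unique minimizer of the total energy associated with \eqref{P} among the functions in this ball that equal $g$ on $\Gamma_D$.
\end{theorem}

\subsection{The equation of motion}
The dynamic problem on $[0,T]$ is
\begin{equation}\label{M}\tag{$\mathrm M_\delta$}
\p_t^2u+\cN_\delta u=f\ \text{ in }\Om,\qquad u=g\ \text{ on }\Gamma_D,\qquad \sigma_\delta[u]\nu=g\ \text{ on }\Gamma_N .
\end{equation}
For $\delta=0$ this is the quasilinear system of nonlinear elastodynamics. Here we need one derivative in $z$. We assume that $\Phi$ is locally Lipschitz in $z\in\R^d\setminus\{0\}$ and that
\begin{equation}\label{A:Phi'}\tag{$\mathrm A_\Phi'$}
\int_B\Big(|z|^{-1}\|\Phi(\cdot,z,\cdot)\|_j+\|\nabla_z\Phi(\cdot,z,\cdot)\|_j\Big)dz<\infty\quad\text{for all }j .
\end{equation}

\begin{theorem}[Convergence to nonlinear elastodynamics]\label{thm:dyn}
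Assume \eqref{A:Phi} and \eqref{A:Phi'}. Let $u_0\in C^\infty([0,T]\times\Ob)$ solve $(\mathrm M_0)$, and suppose that $\K_0(t)$ satisfies \eqref{A:S} for every $t\in[0,T]$. For each $m\ge2$ there are $\delta_0,C,\eps>0$ such that, for $0<\delta\le\delta_0$, problem \eqref{M} with the same $f$ and $g$ has a solution $u_\delta$ on all of $[0,T]$ with
\[
\|u_\delta-u_0\|_{C^m([0,T]\times\Ob)}\le C\delta^2 .
\]
It is the only $C^2$ solution $u$ that has the same initial data as $u_\delta$ and satisfies $\|\nabla u-\nabla u_0\|_{L^\infty}\le\eps$.

Suppose in addition that the body starts from rest: for small $t$, $u_0(t)$ equals a fixed affine map $\bar u$ with $\Phi_\xi(x,z,\nabla\bar u\,\hat z)\equiv0$. Then $u_\delta$ can be taken to have the same initial data as $u_0$.
\end{theorem}

In general the initial data of $u_\delta$ are supplied by the proof. They differ from those of $u_0$ by $O(\delta^2)$, as do the compatibility conditions of the two problems. Neither $T$ nor the data need be small. For the existence of smooth solutions of $(\mathrm M_0)$ see \cite{DH,Koch}.

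\subsection{Examples}
\emph{Example 1: nonlocal diffusion.} The linear operator of \cite{SD2} has $n=1$ and $\K=\rho(|z|)|z|^{-\beta}$, with $\rho\ge0$ bounded and nonzero. For $\beta<d$ this kernel is stable, so Theorem~\ref{thm:linear} applies with no smoothness of $\rho$. Corollary~\ref{cor:flux} gives strong convergence of the normal derivatives in $W^{1/2,2}(\p\Om)$. Weak convergence in this space was raised as a question in \cite[Section 9]{SD2}.

\emph{Example 2: peridynamics.} Let $n=d$ and $\Phi=\rho(|z|)|z|^{-\beta}\phi(|\xi|)$, with $\rho$ as above, $\phi\in C^\infty(0,\infty)$ and $\phi'(1)=0<\phi''(1)$. This energy is frame indifferent. When $\det\nabla u_0>0$, the values of $\Phi$ near $\xi=0$ are never used and can be smoothed. Then \eqref{A:Phi} holds for $\beta<d$, and \eqref{A:Phi'} holds if $\beta<d-1$ and $\rho$ is Lipschitz with $\rho(1)=0$. Where $\nabla u_0$ is a rotation $Q$, the kernel $\K_0$ is a nonnegative multiple of $Q\hat z\otimes Q\hat z$. Korn's inequality and a partition of unity therefore give \eqref{A:S} whenever $\operatorname{dist}(\nabla u_0,SO(d))$ stays below a threshold depending only on $\Phi$. Larger strains are covered for as long as \eqref{A:S} holds.

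\emph{Example 3: the rate is exact.} Let $\Om=(0,1)$, $\K=\K(z)>0$ and $u_0=x$, with Dirichlet conditions and $\cM=0$. With $m_j=\int_B\K z^j\,dz$, formula \eqref{eq:Sigma} below gives $\sigma_\delta[u_0]=m_2+\frac16m_4\delta^2(\eta^2)''+O(\delta^4)$. Hence $u_1=-\frac{m_4}{6m_2}(\eta^2)'\not\equiv0$.

\subsection{Earlier work and method}
The $W^{1,2}$ estimate of \cite{SD2} concerns the scalar case with $\beta<d-1$ and $\rho\in C^1$. Han, Scott and Tian \cite{HST} recently proved optimal rates for the linear scalar problem in the energy and $L^2$ norms, and for its fluxes in $H^{-1/2}$; see also \cite{CLQ}.

For peridynamics, the nonlinear operator is known to be consistent on smooth deformations \cite{SL}, and the energies have a $\Gamma$-limit \cite{BMP}. Convergence of solutions is known for linear models \cite{EW}, for nonlinear models scaled to have a linear limit \cite{JL}, and for a one-dimensional nonlocal model on the whole line \cite{EEE}. We know of no earlier convergence theorem for nonlocal motions with a quasilinear limit and traction boundary conditions. The closest analogues concern lattices: the Cauchy--Born rule is justified in \cite{EM,OT} without boundaries, and in \cite{BS,Braun} with prescribed boundary atoms. The plan of proving stability and consistency, and the first condition in \eqref{A:S}, are modeled on those works.

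The operator $\cL_\delta$ has order zero inside $\Om$ and is not close to $\cL_0$ in operator norm. To invert it we solve the local problem, and then remove the residual, which oscillates at the scale of the horizon. The correction is a boundary-localized convolution in the sense of \cite{SD1}, with a kernel supplied by Wiener's lemma. This is a continuous version of the two-grid idea \cite{Hack}. For motions, the inverse inequalities of the lattice theory fail, because $h$ vanishes on $\p\Om$. Instead we trade time derivatives for space derivatives, as in Dafermos and Hrusa \cite{DH}. Ellipticity gives no regularity below the scale of the horizon. We obtain that regularity from an oscillator equation satisfied by $\nabla u$ at each point.

Section~\ref{sec:prelim} treats the stress and the function spaces, and Section~\ref{sec:calc} the calculus of convolutions. Theorems~\ref{thm:linear}, \ref{thm:static} and \ref{thm:dyn} are proved in Sections~\ref{sec:linear}, \ref{sec:static} and \ref{sec:dyn}. Throughout, $\delta$ is small and the constants $C$ do not depend on it.

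\section{Properties of the localization function and the nonlocal stress}\label{sec:prelim}

Extend $\eta$ to a function in $C_c^\infty(\R^d)$ and put $\zeta_z(x)=x+h(x)z$. If $\delta|z|$ is small, the maps $\zeta_{sz}$, $0\le s\le1$, are diffeomorphisms of $\R^d$ that fix $\p\Om$ pointwise. So $\zeta_z$ maps $\Ob$ onto itself. The quotient
\begin{equation}\label{eq:ratio}
\frac{h\circ\zeta_z}{h}=1+\delta\int_0^1\nabla\eta(\zeta_{sz})\cdot z\,ds
\end{equation}
is smooth up to the boundary. Let $\sT_zv=v\circ\zeta_z$, with transpose $\sT_z^*v=(v/\det\nabla\zeta_z)\circ\zeta_z^{-1}$. By \eqref{eq:ratio}, for every integer $j$,
\begin{equation}\label{eq:conj}
h^j\sT_zh^{-j}v=\omega\,(v\circ\zeta_z),\qquad h^j\sT_z^*h^{-j}v=\omega^*\,(v\circ\zeta_z^{-1}),
\end{equation}
where $\omega,\omega^*=1+O(\delta|z|)$ in $C^\infty(\Ob)$. These operators are therefore uniformly bounded on each $E^k$. We also have
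\begin{equation}\label{eq:ray}
D_zu=\int_0^1(\sT_{sz}\nabla u)z\,ds .
\end{equation}

\subsection{The stress and Green's identity}
For a function $G(x,z)$ on $\Om\times B$ write $\|G\|_{1,k}=\int_B\|G(\cdot,z)\|_{E^k}dz$ and $\langle G,Dv\rangle=\int_\Om\int_BG\cdot D_zv\,dz\,dx$. Define
\begin{equation}\label{eq:Sigma}
\Sigma G=\int_B\int_0^1\sT^*_{sz}G(\cdot,z)\otimes z\,ds\,dz,\qquad \cD G=\int_B(\sT_z^*-I)\frac{G(\cdot,z)}{h}\,dz .
\end{equation}
The field $\Sigma G$ is the variable-horizon form of the peridynamic stress of \cite{LS}. We set
\[
G_\delta[u]=|z|\,\Phi_\xi(x,z,S_zu),\qquad \sigma_\delta[u]=\Sigma G_\delta[u],
\]
so that $\cN_\delta u=\cD G_\delta[u]$. In the linear case $G_\delta[u]=\K D_zu$.

\begin{lemma}\label{lem:green}
We have $\|\Sigma G\|_{E^k}+\|h\cD G\|_{E^k}\le C\|G\|_{1,k}$ and $\cD G=-\dv\Sigma G$. For $v\in C^1(\Ob)$, $\langle G,Dv\rangle=\int_\Om\Sigma G:\nabla v$. If $\|G\|_{1,1}<\infty$, then
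\[
\langle G,Dv\rangle=\int_\Om\cD G\cdot v+\int_{\p\Om}(\Sigma G)\nu\cdot v .
\]
If instead $G/h\in L^1(\Om\times B)$, then $\langle G,Dv\rangle=\int_\Om\cD G\cdot v$.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{eq:conj}, and the stress representation from \eqref{eq:ray}. Transposing $D_z=h^{-1}(\sT_z-I)$ gives $\langle G,Dv\rangle=\int\cD G\cdot v$ whenever $G/h$ is integrable or $v$ has compact support in $\Om$. Hence $\cD G=-\dv\Sigma G$, and the divergence theorem gives the remaining identity.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $u\in C^\infty(\Ob)$, possibly depending smoothly on parameters. Then $\sigma_\delta[u]$ is a smooth function of $x\in\Ob$, of the parameters, and of $\delta$ near $0$. For fixed $u$ it is even in $\delta$, and at $\delta=0$ it equals $W_F(x,\nabla u)$. In the linear case,
\begin{equation}\label{eq:cons}
\|\sigma_\delta[u]-\A\nabla u\|_{E^k}\le C\delta^2\|u\|_{E^{k+3}}\qquad(u\in E^{k+3}).
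\end{equation}
\end{lemma}

\begin{proof}
With $D_zu$ given by \eqref{eq:ray}, the formula for $\sigma_\delta[u]$ makes sense for $\delta$ of either sign. It can be differentiated under the integral by \eqref{A:Phi}. Replacing $(\delta,z)$ by $(-\delta,-z)$ leaves $\zeta_{sz}$ unchanged and reverses the signs of $S_zu$, $\Phi_\xi$ and $z$. This proves evenness. In the linear case two $\delta$-derivatives involve at most three derivatives of $u$, so Taylor's formula gives \eqref{eq:cons}.
\end{proof}

\subsection{The nonlocal function spaces}
For $\phi\in C_c^\infty(\R^d)$ let $K_\phi=\int\phi(z)\sT_z\,dz$. Its integral kernel is $h(x)^{-d}\phi((y-x)/h(x))$, so
\begin{equation}\label{eq:dK}
h\,\p_iK_\phi=-K_{\p_i\phi}-(\p_ih)\,K_{\dv(z\phi)} .
\end{equation}
The next lemma uses the convolution argument of \cite{SD1}.

\begin{lemma}\label{lem:spaces}
\emph{(i)} $\fW^k=E^{k+1}+hE^k$, and $\|u\|_{\fW^k}$ is uniformly equivalent to the infimum of $\|w\|_{E^{k+1}}+\|r\|_{E^k}$ over all decompositions $u=w+hr$. The supremum over $z$ in the norm may be replaced by the $L^2(B)$ norm.

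\emph{(ii)} For $E=L^p$, the map $w+hr\mapsto w|_{\p\Om}$ is a well-defined and uniformly bounded trace operator from $\fW^0$ to $W^{1-1/p,p}(\p\Om)$. Smooth functions vanishing on $\Gamma_D$ are dense in $\fW^0_D$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray} and $D_z(hr)=(h^{-1}\sT_zh-I)r$, we have $\|w+hr\|_{\fW^k}\le C(\|w\|_{E^{k+1}}+\|r\|_{E^k})$. Conversely, fix $\phi\in C_c^\infty(B)$ with integral one. Put $w=K_\phi u$ and $r=-\int\phi D_zu\,dz$, so that $u=w+hr$. The kernels on the right of \eqref{eq:dK} have integral zero, so
\[
\p_iw=-\int\big(\p_i\phi+(\p_ih)\dv(z\phi)\big)D_zu\,dz .
\]
Thus $\|w\|_{E^{k+1}}+\|r\|_{E^k}\le C(\|u\|_{E^k}+\int_B\|D_zu\|_{E^k}dz)$, which proves (i). The bounded map $u\mapsto K_\phi u|_{\p\Om}$ sends $w+hr$ to $w|_{\p\Om}$ when $w$ is smooth and $r\in C_c^\infty(\Om)$. Approximating $w$ in $W^{1,p}$ and $r$ in $L^p$ gives (ii).
\end{proof}

We write $\fH$ for $\fW^0_D$ with $E=L^2$, equipped with the Hilbert norm $(\|v\|_{L^2}^2+\int_B\|D_zv\|_{L^2}^2dz)^{1/2}$.

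\section{A calculus of boundary-localized convolutions}\label{sec:calc}

Let $\mathbf 1$ denote the Dirac mass at $z=0$. Let $\fA$ be the set of matrix-valued kernels $a=a_0(x)\mathbf 1+a_1(x,z)$ such that
\[
\|a\|_k:=\|a_0\|_{C^{k+1}(\Ob)}+\int_{\R^d}\|a_1(\cdot,z)\|_{C^{k+1}(\Ob)}\,dz<\infty\quad\text{for all }k .
\]
It is an algebra under convolution in $z$. The kernels with $a_1\in C_c^\infty(\Ob\times\R^d)$ are dense for each $\|\cdot\|_k$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and define
\[
\Op(a)v=a_0v+\int\chi(\sqrt\delta z)\,a_1(\cdot,z)\,\sT_zv\,dz .
\]
A family of operators $N_\delta$ is \emph{negligible} if $\|h^jN_\delta h^{-j}\|_{E^k\to E^k}\to0$ as $\delta\to0$, for all $k\ge0$ and all integers $j$. We write $\equiv$ for equality up to a negligible family.

\begin{lemma}\label{lem:calc}
Let $a,a'\in\fA$, and let $\psi$ be a scalar Schwartz function of $z$.
\begin{enumerate}
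\item[(i)] $\|h^j\Op(a)h^{-j}\|_{E^k\to E^k}\le C_{j,k}\|a\|_k$, and $h^j\Op(a)h^{-j}\equiv\Op(a)$.
\item[(ii)] Suppose that $a_1=0$ for $|z|>\varrho$, and that $\varphi_\delta(x,z)$ is bounded in $C^\infty(\Ob\times\{|z|\le2\varrho\})$. Then the operator
\[
v\mapsto\int a_1(x,z)\,v\big(x+h(x)(z+\delta\varphi_\delta(x,z))\big)\,dz
\]
differs from $\Op(a_1)$ by a negligible family.
\item[(iii)] $\Op(a)\Op(a')\equiv\Op(a*a')$.
\item[(iv)] $h\p_i\Op(\psi)\equiv-\Op(\p_i\psi)$ and $h^2\p_i\p_l\Op(\psi)\equiv\Op(\p_i\p_l\psi)$. Moreover $\p_i\Op(\psi)=\Op(\psi)\p_i+N_\delta\nabla$ with $N_\delta$ negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:conj}, since $\delta|z|\le\sqrt\delta$ on the support of the cutoff.

(ii) For fixed $z$, the map $x\mapsto x+h(x)(z+\delta\varphi_\delta(x,z))$ is $O(\delta)$-close to the identity and fixes $\p\Om$. It satisfies the analogue of \eqref{eq:ratio}. So the operator in question also obeys the bound in (i). By density we may assume that $a_1$ is smooth and supported in $|z|\le3\varrho/2$. For fixed $x$ substitute $z'=z+\delta\varphi_\delta(x,z)$. The result is $\Op(\tilde a_1)$ with $\|\tilde a_1-a_1\|_k=O(\delta)$.

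(iii) By (i) we may assume that the kernels are smooth and compactly supported. We have $a'(\zeta_z(x),\cdot)=a'(x,\cdot)+O(\delta)$. By \eqref{eq:ratio},
\[
\zeta_{z'}(\zeta_z(x))=x+h(x)\big(z+z'+\delta\varphi_\delta(x,z,z')\big),
\]
with $\varphi_\delta$ bounded in $C^\infty$. Apply the substitution from (ii) to the variable $z+z'$, and integrate in $z$.

(iv) Apply \eqref{eq:dK} once or twice with $\phi=\chi(\sqrt\delta\,\cdot)\psi$. Every term other than the stated one contains a derivative of $h$ or of the cutoff. The last claim follows from $\p_i\sT_zv=\sT_z\p_iv+(\p_ih)(\sT_z\nabla v)z$.
\end{proof}

Now consider the linear case. Fix a radial Schwartz function $\psi$ with $0\le\hat\psi\le1$, such that $\hat\psi=1$ on $B$ and $\hat\psi=0$ outside $2B$. Put $\psi_R=R^{-d}\psi(\cdot/R)$ and
\[
a=2\Big(\int_B\K\,dz\Big)\mathbf 1-2\K .
\]
The Fourier transform of $a$ in $z$ is the matrix in the first line of \eqref{A:S}.

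\begin{lemma}\label{lem:symb}
Assume \eqref{A:Phi} and \eqref{A:S}.
\begin{enumerate}
\item[(i)] $h^2\cL_\delta\equiv\Op(a)$, and hence $\cL_\delta h^2\equiv\Op(a)$.
\item[(ii)] There are a negligible family $N_\delta$ and a kernel $\tau\in\fA$, supported in $|z|\le1$ and of total mass zero, such that
\[
\sigma_\delta[u]=\A\nabla u+\Op(\tau)\nabla u+N_\delta\nabla u .
\]
Moreover $\|\psi_R*\tau\|_k\le C_k/R$.
\item[(iii)] For each $R\ge1$ there is $q_R\in\fA$ with $a*q_R=q_R*a=(\mathbf 1-\psi_R)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $h^2\cL_\delta u=\int_B(h^2\sT_z^*h^{-2}-I)\big[\K(\sT_z-I)u\big]dz$. By \eqref{eq:conj}, up to a negligible operator this equals
\[
\int_B\K\,(2u-u\circ\zeta_z-u\circ\zeta_z^{-1})\,dz .
\]
Also $\zeta_z^{-1}(x)=x-h(\zeta_z^{-1}(x))z=x+h(x)(-z+\delta\varphi_\delta)$. Use Lemma~\ref{lem:calc}(ii) and the evenness of $\K$.

(ii) By \eqref{eq:conj}--\eqref{eq:Sigma}, up to a negligible operator applied to $\nabla u$, the stress equals
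\[
\int_0^1\!\!\int_0^1\!\!\int_B\K(x,z)\,(\nabla u)\big(\zeta_{s'z}\circ\zeta_{sz}^{-1}(x)\big)z\otimes z\,dz\,ds\,ds' .
\]
The argument of $\nabla u$ is $x+\varsigma h(x)(z+\delta\varphi_\delta)$, where $\varsigma=s'-s$. For $\varsigma\ne0$, let $\tau_\varsigma\in\fA$ be the image under $z\mapsto\varsigma z$ of the measure $[F\mapsto\K Fz\otimes z]\,dz$. It has total mass $\A$, and its norms do not depend on $\varsigma$. By Lemma~\ref{lem:calc}(ii), the inner integral is $\Op(\tau_\varsigma)\nabla u$ up to a negligible operator, which is bounded uniformly in $(s,s')$. Dominated convergence gives the formula, with $\tau=\iint\tau_{s'-s}\,ds\,ds'-\A\mathbf 1$. The last bound follows from the zero mass and $\|\psi_R(\cdot-z)-\psi_R\|_{L^1}\le C|z|/R$.

(iii) We use Wiener's lemma \cite{Rudin}: an element of the Banach algebra $\mathbb C\mathbf 1\oplus L^1(\R^d)$ is invertible if its Fourier transform is bounded away from zero. By \eqref{A:S}, the transform of $a_R=a+\psi_{2R}I$ is uniformly positive definite. So the determinant of $a_R(x,\cdot)$, and hence $a_R(x,\cdot)$ itself, is invertible for every $x$. Inversion in a Banach algebra is smooth. Thus the integrable part of $a_R^{-1}$ lies in $C^\infty(\Ob;L^1)\subset L^1(\R^d;W^{j,1}(\Om))$ for all $j$, and Sobolev's embedding gives $a_R^{-1}\in\fA$. Since $\psi_{2R}*(\mathbf 1-\psi_R)=0$, we can take $q_R=a_R^{-1}*(\mathbf 1-\psi_R)$.
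\end{proof}

\section{Regularity for the linear problem}\label{sec:linear}

In this section we assume \eqref{A:Phi}, \eqref{A:S} and \eqref{A:N} in the linear case. We use the following classical facts. G{\aa}rding's inequality on $H^1_D$ implies strong ellipticity and the complementing condition \cite{SS}. By \eqref{A:N} and the Fredholm alternative, $\cA_0$ defines an isomorphism from $H^1_D$ to its dual. By the estimates of \cite{ADN}, problem $(\mathrm P_0)$ defines an isomorphism from $E^m$ onto $E^{m-2}\times\cG^m$ for each $m\ge2$.

Below, $o(1)$ refers to the limit $\delta\to0$ with $R$ fixed, and $C$ does not depend on $R$.

\subsection{Construction of regular solutions}
Fix $m\ge2$ and $i\in\{0,1,2\}$. Let $Y$ be the Banach space with norm
\[
\|f\|_Y=\|f\|_{E^{m-2}}+\|h^if\|_{E^{m-2+i}} .
\]
On $Y$, the operators $\Op(\cdot)$ are uniformly bounded, and negligible families have norm $o(1)$.

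\begin{proposition}\label{prop:twogrid}
For small $\delta$ and $(f,g)\in Y\times\cG^m$, problem \eqref{P} has a weak solution $w+h^2r$ with $\|w\|_{E^m}+\|r\|_Y\le C(\|f\|_Y+\|g\|_{\cG^m})$.
\end{proposition}

\begin{proof}
For $(w,r)\in E^m\times Y$ define
\[
\mathcal P(w,r)=\Big((\cL_\delta+\cM)(w+h^2r),\ \ w|_{\Gamma_D},\ \ (\sigma_\delta[w]\nu+bw)|_{\Gamma_N}\Big).
\]
Lemma~\ref{lem:green} bounds $\cL_\delta w$ in $E^{m-2}$ and $h\cL_\delta w$ in $E^{m-1}$. Lemma~\ref{lem:symb}(i) bounds $h^2\cL_\delta w$ in $E^m$ and $\cL_\delta(h^2r)$ in $Y$. Also $\|\cM(h^2r)\|_Y\le C\delta^2\|r\|_Y$. So $\mathcal P$ is uniformly bounded into $Y\times\cG^m$.

The function $w+h^2r$ is a weak solution with data $\mathcal P(w,r)$. Indeed, Green's identity applies to $w$. The term $h^2r$ has zero trace, and it produces no boundary flux because $h^{-1}\K D_z(h^2r)$ is integrable. It remains to find a uniformly bounded right inverse of $\mathcal P$.

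Let $\|f\|_Y+\|g\|_{\cG^m}\le1$. Let $w$ solve $(\mathrm P_0)$, so that $\|w\|_{E^m}\le C$. The residual
\[
\varrho=f-(\cL_\delta+\cM)w=\dv\big(\Op(\tau)\nabla w+N_\delta\nabla w\big)
\]
satisfies $\|\varrho\|_Y\le C$ by the first expression. Put $r=\Op(q_R)\varrho$. By Lemmas~\ref{lem:calc}(iii) and~\ref{lem:symb},
\[
(\cL_\delta+\cM)(w+h^2r)=f-\Op(\psi_R)\varrho+o(1)\quad\text{in }Y .
\]
By the second expression for $\varrho$ and Lemma~\ref{lem:calc}(iii),(iv),
\[
\Op(\psi_R)\varrho=\dv\big(\Op(\psi_R*\tau)\nabla w\big)+o(1)\quad\text{in }E^{m-2}.
\]
The right side has norm at most $C/R+o(1)$. For $i=1,2$, Lemma~\ref{lem:calc}(iv) also gives
\[
\|h^i\Op(\psi_R)\varrho\|_{E^{m-2+i}}\le(CR^{-i}+o(1))\|\varrho\|_{E^{m-2}} .
\]
Hence $\|\Op(\psi_R)\varrho\|_Y\le C/R+o(1)$.

The Dirichlet condition holds exactly. On $\p\Om$ every $\zeta_z$ is the identity and $\tau$ has mass zero, so $\Op(\tau)\nabla w$ has zero trace. The error in the condition on $\Gamma_N$ is therefore $(N_\delta\nabla w)\nu=o(1)$.

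Choose $R$ large and then $\delta$ small. We obtain a uniformly bounded linear map $\mathcal S:(f,g)\mapsto(w,r)$ with $\|\mathcal P\mathcal S-I\|\le1/2$. Then $\mathcal S(\mathcal P\mathcal S)^{-1}$ is the required right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Existence in (a) is the case $i=0$. For uniqueness it suffices to treat $E=L^p$. Let $u\in\fW^0_D$ solve the homogeneous problem. Given $f\in C_c^\infty(\Om)$, Proposition~\ref{prop:twogrid} with $i=2$ in the H\"older scale yields a solution $v\in C^2(\Ob)$ with data $(f,0)$. By Lemma~\ref{lem:spaces}(ii) we may test its equation with $u$. Thus $\int f\cdot u=\cA_\delta(v,u)=\cA_\delta(u,v)=0$, and so $u=0$.

If $h^2f\in E^m$, the case $i=2$ gives $u_\delta\in E^m$ and the first inequality in (b). Conversely, if $u_\delta\in E^m$, then $(f,g)=\mathcal P(u_\delta,0)$. The boundedness of $\mathcal P$ for $i=2$ gives $h^2f\in E^m$ and the second inequality.

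For (c), put $\sR=\sigma_\delta[u_0]-\A\nabla u_0$. Then $u_\delta-u_0$ has data $\dv\sR$ in $\Om$, zero on $\Gamma_D$, and $-\sR\nu$ on $\Gamma_N$. By \eqref{eq:cons}, $\|\sR\|_{E^{m-1}}\le C\delta^2\|u_0\|_{E^{m+2}}$. Also $\|h^2\dv\sR\|_{E^m}\le C\delta^2\|\sR\|_{E^{m+1}}\le C\delta^2\|u_0\|_{E^{m+2}}$. Now apply (b).
\end{proof}

\begin{corollary}\label{cor:flux}
In Theorem~\ref{thm:linear}(a) let $E=L^p$. Define the boundary flux $Z_\delta$ by $\int_{\p\Om}Z_\delta\cdot v=\cB_\delta(u_\delta,v)+\int_\Om(\cM u_\delta-f)\cdot v$ for $v\in C^1(\Ob)$. Then $Z_\delta\to(\A\nabla u_0)\nu$ strongly in $W^{m-1-1/p,p}(\p\Om)$.
\end{corollary}

\begin{proof}
As above, $Z_\delta=\sigma_\delta[w]\nu$, so the map $(f,g)\mapsto Z_\delta$ is uniformly bounded. For smooth data we can take $w=u_\delta$, and convergence follows from (c) and \eqref{eq:cons}. Smooth data are dense.
\end{proof}

The nonlinear problems require the following version in divergence form.

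\begin{corollary}\label{cor:div}
Let $k\ge1$. There is $\eps>0$ with the following property for small $\delta$. Suppose that $\int_B\|\tilde\K(\cdot,z)\|_{E^k\to E^k}\,dz\le\eps$, where $\tilde\K$ acts by multiplication. Then the problem
\[
\cA_\delta(u,v)+\langle\tilde\K Du,Dv\rangle=\langle H,Dv\rangle+\int_\Om(f\cdot v+\sR:\nabla v)\quad\text{for all test functions }v
\]
has a solution $u\in\fW^k_D$, linear in the data, with $\|u\|_{\fW^k}\le C(\|H\|_{1,k}+\|f\|_{E^k}+\|\sR\|_{E^{k+1}})$.
\end{corollary}

\begin{proof}
First let $\tilde\K=0$, and take $m=k+1$ and $i=1$. By Lemma~\ref{lem:green}, the interior datum $\cD H+f-\dv\sR$ lies in $Y$, and the datum $(\Sigma H+\sR)\nu$ on $\Gamma_N$ is the trace of an $E^k$ function. Proposition~\ref{prop:twogrid} gives $u=w+h(hr)$ with $w\in E^{k+1}$ and $hr\in E^k$, and Lemma~\ref{lem:spaces} gives the bound. Since $\|\tilde\K Du\|_{1,k}\le\eps\|u\|_{\fW^k}$, the general case follows by a Neumann series.
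\end{proof}

\subsection{Stability in the energy space}

\begin{proposition}\label{prop:garding}
For small $\delta$ and all $v\in\fH$, $\|v\|_\fH\le C\|\cA_\delta(v,\cdot)\|_{\fH^*}$. If $\cA_0$ is positive definite on $H^1_D$, then $\cA_\delta(v,v)\ge C^{-1}\|v\|_\fH^2$.
\end{proposition}

\begin{proof}
Let $\|v\|_\fH=1$ and $\ell=\|\cA_\delta(v,\cdot)\|_{\fH^*}$. Testing with $h\varphi$, $\varphi\in C_c^\infty(\Om)$, gives $\|h\cL_\delta v\|_{L^2}\le C\ell+C\delta$. Put $w=\Op(\psi_R)v$. By Lemmas~\ref{lem:calc}(iii) and~\ref{lem:symb},
\[
v-w=\Op(q_R)h^2\cL_\delta v+N_\delta v .
\]
A negligible family is $o(1)$ on $H^1$ and on $hL^2$, and hence on their sum $\fW^0$. Therefore
\begin{equation}\label{eq:v-w}
\|v-w\|_{\fW^0}\le C_R\,\ell+o(1).
\end{equation}
Write $v=v_0+hr$, with $v_0\in H^1_D$ and $\|v_0\|_{H^1}+\|r\|_{L^2}\le C$. By Lemma~\ref{lem:calc}(iv),
\[
\p_iw=\Op(\psi_R)\p_iv_0-\Op(\p_i\psi_R)r+o(1)\quad\text{in }L^2 .
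\]
So $w\in H^1$, and approximating $v_0$ and $r$ shows that $w\in H^1_D$. Since $\|\nabla\psi_R\|_{L^1}\le C/R$, Lemma~\ref{lem:symb}(ii) yields $\|\sigma_\delta[w]-\A\nabla w\|_{L^2}\le C/R+o(1)$. Thus, for $\varphi\in H^1_D$,
\[
|\cA_0(w,\varphi)|\le|\cA_\delta(w,\varphi)|+(C/R+o(1))\|\varphi\|_{H^1}\le\big(C_R\,\ell+C/R+o(1)\big)\|\varphi\|_{H^1}.
\]
The local isomorphism gives $\|w\|_{H^1}\le C_R\ell+C/R+o(1)$. With \eqref{eq:v-w} we get $1\le C_R\ell+C/R+o(1)$. Choosing $R$ and then $\delta$ proves the first claim.

Now let $\cA_0$ be positive definite. Let $A_\delta$ be the self-adjoint operator on $\fH$ that represents $\cA_\delta$, and let $\mu_1$ be a uniform bound for its norm. For $\mu\ge0$, the operator $A_\delta+\mu$ corresponds to the kernel $\K+\mu I$ on $B$ and to $\cM+\mu$. These satisfy \eqref{A:S} and \eqref{A:N}. By the first claim, there are $c(\mu),\delta(\mu)>0$ such that $A_\delta$ has no spectrum within distance $c(\mu)$ of $-\mu$ for $\delta\le\delta(\mu)$. Finitely many of these intervals cover $[-\mu_1,0]$. So for small $\delta$ the spectrum lies in $[c(0),\infty)$.
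\end{proof}

\section{Nonlinear equilibria}\label{sec:static}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
All linear objects below are built from $\K_0$.

\emph{Step 1: the expansion.} Let $U=\sum_{j<J}\delta^{2j}u_j$. By Lemma~\ref{lem:cons}, $\sigma_\delta[U]$ is smooth and even in $\delta$. For $1\le j<J$, its Taylor coefficient of order $2j$ is $\A\nabla u_j+\sR_j$, where $\sR_j$ is smooth and depends only on $u_0,\dots,u_{j-1}$. Define $u_j\in H^1_D$ recursively by $\cA_0(u_j,v)=-\int\sR_j:\nabla v$ for all $v\in H^1_D$. The $u_j$ are smooth. The function $U$ then satisfies the weak form of \eqref{P} up to a term $\int\sR:\nabla v$, where $\sR=O(\delta^{2J})$ in $C^\infty(\Ob)$.

\emph{Step 2: an exact solution.} Take $E=C^{0,\vartheta}$ and $k\ge\max\{m,2\}$. For $e\in\fW^k_D$, the function $U+e$ solves \eqref{P} if
\[
\cA_\delta(e,v)=-\langle Q[e],Dv\rangle-\int_\Om\sR:\nabla v,\qquad Q[e]=G_\delta[U+e]-G_\delta[U]-\K_0De .
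\]
For fixed $z$, use the norm $\|\varphi\|_z=\|\varphi\|_{E^{k-1}}+|z|\,\|\varphi\|_{E^k}$. In a derivative of order at most $k$ of a product or a composition, at most one factor carries $k$ derivatives. Hence $\|\cdot\|_z$ is an algebra norm, and smooth functions act on it in a locally Lipschitz way, uniformly in $z$. By \eqref{eq:ray}, $\|S_ze\|_z\le C\|e\|_{\fW^k}$ and $\|S_zU-\nabla u_0\hat z\|_z\le C\delta$. Now
\[
Q[e]-Q[e']=|z|\int_0^1\Big(\Phi_{\xi\xi}\big(x,z,S_z(U+se+(1-s)e')\big)-\K_0\Big)ds\ S_z(e-e').
\]
By \eqref{A:Phi}, on the ball of radius $\eps_1\le1$ in $\fW^k_D$,
\[
\|Q[e]-Q[e']\|_{1,k}\le C(\delta+\eps_1)\|e-e'\|_{\fW^k}.
\]
For small $\eps_1$ and $\delta$, Corollary~\ref{cor:div} and the contraction principle give a solution with $\|e\|_{C^m}\le C\|e\|_{\fW^k}\le C\delta^{2J}$.

\emph{Step 3: uniqueness and minimality.} If $\|u-u_0\|_{W^{1,\infty}}\le\eps$, then $\Phi_{\xi\xi}(x,z,S_zu)$ is within $C(\eps+\delta)$ of $\K_0$ in $L^1(B;L^\infty)$. So the difference $e$ of two solutions in this ball satisfies $\|\cA_\delta(e,\cdot)\|_{\fH^*}\le C(\eps+\delta)\|e\|_\fH$. For small $\eps$ and $\delta$, Proposition~\ref{prop:garding} gives $e=0$. In particular, the solutions obtained for different $k$ and $J$ agree. If $\cA_0$ is positive definite, the same comparison shows that the second variation of the total energy is positive definite on $\fH$ throughout the ball. This proves minimality.
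\end{proof}

\section{Convergence to nonlinear elastodynamics}\label{sec:dyn}

In this section $E=L^2$, and the hypotheses of Theorem~\ref{thm:dyn} are in force. Write $\K[u]=\Phi_{\xi\xi}(x,z,S_zu)$. Then $\K[u_0]-\K_0=O(\delta)$ in $L^1(B;C^j)$ for every $j$. Since \eqref{A:S} is an open condition, its constants can be chosen independent of $t$. We apply Corollary~\ref{cor:div} and Proposition~\ref{prop:garding} to $\K_0(t)$ with $\cM=\lambda I$ and $b=0$. Both are stable under small perturbations of the kernel, so by compactness their constants are also independent of $t$.

\subsection{The error equation and the norms}
The function $u_0+e$ solves \eqref{M} if $e=0$ on $\Gamma_D$ and
\begin{equation}\label{eq:err}
\int_\Om\p_t^2e\cdot\varphi+\langle G_\delta[u_0+e]-G_\delta[u_0],D\varphi\rangle=\int_\Om\sR_0:\nabla\varphi
\end{equation}
for all test functions $\varphi$, where $\sR_0=\sigma_0[u_0]-\sigma_\delta[u_0]$. By Lemma~\ref{lem:cons}, $\sR_0=O(\delta^2)$ in $C^\infty([0,T]\times\Ob)$.

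If the body starts from rest, then $\sR_0=0$ for small $t$. Otherwise, extend $u_0$ smoothly to a slightly larger interval $[-t_0,T]$ on which \eqref{A:S} holds. Multiply $\sR_0$ by a cutoff in $t$ that vanishes near $-t_0$ and equals $1$ on $[0,T]$, and shift the time origin. In both cases it suffices to solve \eqref{eq:err} when $\sR_0$ vanishes on a fixed neighborhood of $t=0$. From now on all unknowns, sources and perturbations of the kernel vanish there, and they are extended by zero to $t<0$.

For $v=\p_te$, the time derivative of \eqref{eq:err} is
\begin{equation}\label{eq:lin}
\int_\Om\p_t^2v\cdot\varphi+\langle\K Dv,D\varphi\rangle=\langle H,D\varphi\rangle+\int_\Om\sR:\nabla\varphi,\qquad \K=\K[u_0]+\tilde\K,
\end{equation}
with
\begin{equation}\label{eq:coef}
\tilde\K=\K[u_0+e]-\K[u_0],\qquad H=-\tilde\K D\p_tu_0,\qquad \sR=\p_t\sR_0 .
\end{equation}
By integration by parts and Lemma~\ref{lem:spaces}(ii), the last term of \eqref{eq:lin} is a functional on $\fH$ of norm at most $C\|\sR\|_{H^1}$.

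We count one space derivative as six time derivatives. For $\p^\kappa=\p_t^j\p_x^\alpha$ let $[\kappa]=j+6|\alpha|$, and put
\[
|v|_N(t)=\sum_{[\kappa]\le N}\ \sup_{t'\le t}\|\p^\kappa v(t')\|_{L^2(\Om)} .
\]
This is zero for $N<0$. The operators in \eqref{eq:conj} are uniformly bounded for these norms. With $s_0=\lfloor d/2\rfloor+1$, Sobolev's inequality gives $\|\p^\kappa v\|_{L^\infty}\le C|v|_{[\kappa]+6s_0}$.

\begin{lemma}\label{lem:prod}
Let $L\ge12s_0+1$ and $[\kappa_1]+[\kappa_2]\le N\le L$. Then
\[
\|\p^{\kappa_1}c\;\p^{\kappa_2}v\|_{L^2}\le C|c|_L\big(\|\p^{\kappa_2}v\|_{L^2}+|v|_{N-2}\big).
\]
In particular $|cv|_N\le C|c|_L|v|_N$, and $c(t)$ is a multiplier on $H^k$ for $6k\le L$.
\end{lemma}

\begin{proof}
If $[\kappa_1]+6s_0\le L$, bound the first factor in $L^\infty$. Otherwise $[\kappa_1]\ge6s_0+2$, so $[\kappa_2]+6s_0\le N-2$, and we bound the second factor in $L^\infty$.
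\end{proof}

Fix $J\ge12s_0+9$. Solutions are measured by
\[
X_N(v)=|v|_{N+1}+\sup_{z\in B}|D_zv|_N+|\nabla v|_{N-4}.
\]
For functions of $(t,x,z)$ that vanish for $z\notin B$, write $H'=(h\nabla_xH,\nabla_zH)$, where $\nabla_z$ is the distributional derivative on $\R^d$. Put
\[
\nn{H}=\int_B\big(|H|_J+|\p_tH|_J+|H'|_{J-4}+|\p_tH'|_{J-4}\big)\,dz .
\]

\begin{lemma}\label{lem:coef}
We have $\nn{\K[u_0]}\le C$. If $X_J(v)(T)\le1$ and $e=\int_0^tv$, then the functions in \eqref{eq:coef} satisfy $\nn{\tilde\K}(t)+\nn{H}(t)\le CX_J(v)(t)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:ray} and the identities
\begin{align*}
|z|\nabla_zS_ze&=\sT_z\nabla e-S_ze\otimes\hat z,\\
|z|\,h\nabla_xS_ze&=(\sT_z\nabla e)(I+z\otimes\nabla h)-\nabla e-D_ze\otimes\nabla h .
\end{align*}
They show that
\begin{equation}\label{eq:S}
|z|\,|S_ze|_J+|S_ze|_{J-4}+|z|\,|(S_ze)'|_{J-4}\le CX_J(v),
\end{equation}
and the same bound holds with $\p_te=v$ in place of $e$. For $u_0$ the corresponding quantities are bounded by a constant.

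Expand $\p^\kappa\tilde\K$ and $\p^\kappa\p_t\tilde\K$, $[\kappa]\le J$, by the chain rule. Each term contains either a derivative of $S_ze$, or a difference of derivatives of $\Phi$ that is controlled by $|S_ze|$. At most one derivative of $S_ze$ in a term has weight greater than $(J+1)/2$. The others are bounded in $L^\infty$ by \eqref{eq:S}, since $(J+1)/2+6s_0\le J-4$. We estimate the factor of largest weight in $L^2$, at the cost of $|z|^{-1}$.

For $\tilde\K'$ and $\p_t\tilde\K'$ we use that $|\cdot|_{J-4}$ is an algebra norm, by Lemma~\ref{lem:prod}. Each term contains either $\nabla_z\Phi$ or at most one factor that costs $|z|^{-1}$.

All the resulting bounds are integrable in $z$ by \eqref{A:Phi'}. No singular part of $\nabla_z$ arises at $z=0$, because the functions remain integrable after division by $|z|$. The bounds for $\K[u_0]$ and $H$ follow in the same way.
\end{proof}

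\subsection{The linear estimate}

\begin{proposition}\label{prop:wave}
There is $\eps_0>0$ with the following property for small $\delta$. Let $\tilde\K$ be symmetric with $\nn{\tilde\K}(T)\le\eps_0$, let $\nn H(T)<\infty$, and let $\sR$ be smooth. Then \eqref{eq:lin} has a solution with values in $\fH$ such that
\[
X_J(v)(t)\le C\Lambda(t),\qquad \Lambda(t):=\int_0^t\nn{H}(t')\,dt'+\|\sR\|_{C^{J+2}([0,T]\times\Ob)} .
\]
\end{proposition}

\begin{proof}
Mollifying $\tilde\K$ and $H$ in time, using past values only, does not increase their norms. So we may assume that they are smooth in $t$. The general case then follows by weak-$*$ compactness.

For small $\eps_0$, Proposition~\ref{prop:garding} gives
\begin{equation}\label{eq:coer}
\langle\K Dy,Dy\rangle+\lambda\|y\|_{L^2}^2\ge C^{-1}\|y\|_\fH^2\qquad(y\in\fH).
\end{equation}
Suppose that $y$ solves \eqref{eq:lin} with the right side replaced by a functional $F(t)\in\fH^*$. Test with $\p_ty$, integrate the source term by parts in time, and apply Gronwall's lemma. This gives
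\begin{equation}\label{eq:energy}
\sup_{t'\le t}\big(\|\p_ty\|_{L^2}+\|y\|_\fH\big)\le C\int_0^t\|\p_tF\|_{\fH^*}\,dt' .
\end{equation}
Galerkin's method, with \eqref{eq:energy} applied to the time derivatives of the equation, gives a solution $v\in C^\infty([0,T];\fH)$; see \cite[Chapter 3]{LM}.

We prove $X_N(v)\le C\Lambda$ by induction on $N\le J$. The case $N=0$ is \eqref{eq:energy}. Assume the bound for $N-1$. The function $\p_t^jv$ solves \eqref{eq:lin} with $\sR$ replaced by $\p_t^j\sR$ and $H$ replaced by
\[
H_j=\p_t^jH-[\p_t^j,\K]Dv .
\]

\emph{Step 1: time derivatives.} The function $\p_t\big([\p_t^N,\K]Dv\big)$ is a linear combination of the products $\p_t^l(\p_t\K)\,\p_t^{N-l}Dv$ with $0\le l\le N$. Lemma~\ref{lem:prod} with $c=\p_t\K$ gives
\[
\|\p_tH_N\|_{1,0}\le C\big(\nn H+\|\p_t^Nv\|_\fH+X_{N-1}(v)\big).
\]
By \eqref{eq:energy} and Gronwall's lemma, $\|\p_t^{N+1}v\|_{L^2}+\|\p_t^Nv\|_\fH\le C\Lambda$.

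\emph{Step 2: regularity below the horizon.} We show that $|\nabla v|_{N-4}\le C\Lambda$. Let $\cL$ be the operator \eqref{eq:proto} associated with $\K$, and put
\[
P=h(x)^2\int_\Om\big(\gamma(x,y)+\gamma(y,x)\big)dy=\int_B\big(\K+h^2\sT_z^*h^{-2}\K\big)dz .
\]
This matrix is symmetric, and $|P|_J+|\p_tP|_J\le C$. Letting $|\theta|\to\infty$ in \eqref{A:S} gives $2\int_B\K_0\,dz\ge cI$. Hence $P\ge\frac c2I$ for small $\delta$ and $\eps_0$. Inside $\Om$,
\begin{equation}\label{eq:interior}
h^2\p_t^2v+h^2\cL v=h^2\cD H-h^2\dv\sR,\qquad h^2\cD H=\int_B(h^2\sT_z^*h^{-2}-I)(hH)\,dz .
\end{equation}
Differentiating the kernel of $h^2\cL$ in $x$ at fixed $y$ gives $\p_i(h^2\cL v)=P\p_iv+\Upsilon_i$, where
\begin{multline*}
\Upsilon_i=\int_B\Big\{\big(\p_{z_i}\K-h\p_{x_i}\K+(\p_ih)(d\,\K+z\cdot\nabla_z\K)\big)D_zv\\
+h^2\sT_z^*h^{-2}\big(\p_{z_i}\K\,D_zv\big)+2(\p_ih)\,h\sT_z^*h^{-1}\big(\K D_zv\big)\Big\}dz .
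\end{multline*}
The point is that $\Upsilon_i$ contains no derivative of $v$.

We first justify differentiating \eqref{eq:interior}. Let $k_1=\lfloor(J-4)/6\rfloor$, and write the equation as $h^2\p_t^2v+Pv=\Psi$. The matrix $P$ is smooth in $t$ with values in $H^{k_1+1}_{\rm loc}$. Suppose that $v$ is smooth in $t$ with values in $H^k_{\rm loc}$, for some $k\le k_1$. Differentiating the kernel as above shows that $\Psi$ is smooth in $t$ with values in $H^{k+1}_{\rm loc}$. On a smooth subdomain $\Om'\Subset\Om$ the equation is then a nonsingular linear ordinary differential equation in $H^{k+1}(\Om')$. So $v$ takes values in that space. By induction, $v$ is smooth in $t$ with values in $H^{k_1+1}_{\rm loc}$.

We therefore have the oscillator equation
\[
h^2\p_t^2\p_iv+P\p_iv=\Theta:=-\Upsilon_i-\p_i(h^2)\,\p_t^2v+\p_i\big(h^2\cD H-h^2\dv\sR\big).
\]
Lemma~\ref{lem:prod}, applied with $L=J-4$ to $\K$, $\K'$ and their time derivatives, gives
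\[
|\p_t\Theta|_{N-4}\le C\Big(\sup_z|D_zv|_{N-3}+|v|_{N-1}+\nn H+\|\sR\|_{C^{J+2}}\Big)\le C\big(\Lambda+\nn H\big).
\]
Let $\p^\kappa=\p_t^j\p_x^\alpha$ with $[\kappa]\le N-4$. The function $y=\p^\kappa\p_iv$ satisfies
\[
h^2\p_t^2y+Py=\Theta_\kappa:=\p^\kappa\Theta-[\p^\kappa,P]\p_iv-[\p^\kappa,h^2]\p_t^2\p_iv .
\]
Fix $x$ and repeat the proof of \eqref{eq:energy} with the energy $h^2|\p_ty|^2+Py\cdot y$. Since $P\ge\frac c2I$ and $|\p_tP|\le C$, this gives
\begin{equation}\label{eq:ode}
|y(t,x)|\le C\int_0^t|\p_t\Theta_\kappa(t',x)|\,dt',
\end{equation}
with $C$ independent of $h(x)$.

Consider the commutator terms in $\p_t\Theta_\kappa$. In $\p_t[\p^\kappa,h^2]\p_t^2\p_iv$ at least one space derivative falls on $h^2$, so its $L^2$ norm is at most $C|\nabla v|_{N-7}$. The function $\p_t\big([\p^\kappa,P]\p_iv\big)$ is a linear combination of the terms
\[
\p^{\kappa_1}\p_tP\ \p^{\kappa_2}\p_iv\quad\text{and}\quad\p^{\kappa_1}P\ \p^{\kappa_2}\p_t\p_iv,\qquad\kappa_1+\kappa_2=\kappa,\quad\kappa_1\ne0 .
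\]
By Lemma~\ref{lem:prod}, each has $L^2$ norm at most $C|\nabla v|_{N-5}\le C\Lambda$, except the second one when $[\kappa_1]=1$. That term is $j(\p_tP)y$. We absorb it in \eqref{eq:ode} by Gronwall's lemma at each $x$, and then take $L^2$ norms. This gives $\|y(t)\|_{L^2}\le C\Lambda(t)$, as required.

\emph{Step 3: regularity above the horizon.} Let $k\ge1$ and $j+6k\le N$. At a fixed time, $y=\p_t^jv\in\fH$ solves
\[
\langle\K Dy,D\varphi\rangle+\lambda\int_\Om y\cdot\varphi=\langle H_j,D\varphi\rangle+\int_\Om\big((\lambda y-\p_t^2y)\cdot\varphi+\p_t^j\sR:\nabla\varphi\big).
\]
Since $j+2+6(k-1)\le N-4$, Step 2 gives
\[
\|y\|_{H^k}+\|\p_t^2y\|_{H^k}\le C\big(|v|_{N-4}+|\nabla v|_{N-4}\big)\le C\Lambda .
\]
In the commutator at least one derivative falls on $\K$. So Lemma~\ref{lem:prod} gives
\[
\|H_j\|_{1,k}\le C\int_0^t\nn H\,dt'+C\sup_z|D_zv|_{N-1}\le C\Lambda .
\]
The multiplier norm of $\K(t)-\K_0(t)$ on $H^k$, integrated over $B$, is at most $C(\eps_0+\delta)$. Corollary~\ref{cor:div} therefore provides a solution in $\fW^k_D$ of norm at most $C\Lambda$. By \eqref{eq:coer} this solution is $y$. Hence $\sup_z\|D_z\p_t^jv\|_{H^k}\le C\Lambda$.

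Steps 1 and 2 bound $|v|_{N+1}$ and $|\nabla v|_{N-4}$, and Steps 1 and 3 bound $\sup_z|D_zv|_N$. This closes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}}
Increase $J$ so that also $J\ge6(m+s_0+1)$. Put $v^0=0$. Given $v^l$, let $e^l=\int_0^tv^l$. Let $v^{l+1}$ solve \eqref{eq:lin}, with the coefficients \eqref{eq:coef} computed from $e^l$. As long as $X_J(v^l)(T)$ is small, Lemma~\ref{lem:coef} and Proposition~\ref{prop:wave} give
\[
X_J(v^{l+1})(t)\le C_0\delta^2+C_0\int_0^tX_J(v^l)(t')\,dt' .
\]
By induction, $X_J(v^l)(t)\le C_0\delta^2\exp(C_0t)$ for all $l$. For small $\delta$ this preserves the required smallness on all of $[0,T]$.

The difference $v^{l+1}-v^l$ solves \eqref{eq:lin} with $\K=\K[u_0+e^l]$, $\sR=0$, and
\[
H=-\big(\K[u_0+e^l]-\K[u_0+e^{l-1}]\big)D(v^l+\p_tu_0).
\]
The last factor and its time derivative are bounded pointwise by $C|z|$, and $\p_tS_z(u_0+e^l)$ is bounded. Hence $\|\p_tH\|_{1,0}\le CX_0(v^l-v^{l-1})$. By \eqref{eq:energy},
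\[
X_0(v^{l+1}-v^l)(t)\le C\int_0^tX_0(v^l-v^{l-1})(t')\,dt' .
\]
So $v^l$ converges in the norm $X_0$ to a limit $v$, which satisfies $X_J(v)(T)\le C\delta^2$. By interpolation, $v^l\to v$ also in $C^1([0,T]\times\Ob)$. Thus $v$ solves \eqref{eq:lin}--\eqref{eq:coef} with $e=\int_0^tv$, and integration in time gives \eqref{eq:err}. Sobolev's inequality gives $\|e\|_{C^m([0,T]\times\Ob)}\le C\delta^2$. By Lemma~\ref{lem:green}, $u_\delta=u_0+e$ solves \eqref{M} pointwise on the original time interval. If the body starts from rest, no extension was made, and $e=0$ near $t=0$.

Finally, let $u$ be another $C^2$ solution with the same initial data and $\|\nabla u-\nabla u_0\|_{L^\infty}\le\eps$. Then $u-u_\delta$ solves the homogeneous linear equation with kernel $\int_0^1\K[su+(1-s)u_\delta]\,ds$. This kernel is Lipschitz in time with values in $L^1(B;L^\infty)$. It satisfies \eqref{eq:coer} if $\eps$ and $\delta$ are small. The energy inequality \eqref{eq:energy} gives $u=u_\delta$. \qed

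\section{Conclusion}

When the horizon vanishes smoothly at the boundary, the nonlocal problem inherits the Sobolev and Schauder estimates of its local limit, uniformly in $\delta$. The only additional requirement on the data is the necessary one, $h^2f\in E^m$. As a consequence, stable equilibria and motions of the nonlinear model agree with the classical ones to second order, including their stresses and boundary tractions.

The results have limits. The domain and the horizon are smooth, $\Gamma_D$ and $\Gamma_N$ do not meet, and the threshold $\delta_0$ depends on the order of regularity. Kernels of fractional type, with $\beta\ge d$, are not covered. The limiting energies are those generated by pair potentials, which form a restricted class \cite{BCM}; state-based models are not treated. Theorem~\ref{thm:dyn} concerns smooth stable motions, and it says nothing after the onset of shocks or fracture.

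\end{document}
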